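\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\L{\mathcal{L}}
\def\dd{\mathop{}\!\mathrm{d}}
\newcommand{\T}{\mathbb{T}_L}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Br}{\boldsymbol{r}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bx}{\boldsymbol{x}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BG}{\boldsymbol{G}}
\newcommand{\BH}{\boldsymbol{H}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\psiin}{\psi_{\rm in}}

\title[A short proof of the effective interface limit]{A short proof of the effective interface limit for Darcy--Boussinesq convection}
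\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two-dimensional Darcy--Boussinesq convection across a layer of thickness $h_0\to0$ and permeability $K_0\to0$, with $K_0/h_0\to\alpha\in[0,\infty]$. Sha and Wang proved that the solutions converge, at an explicit rate, to those of an interface problem determined by $\alpha$, and that the global attractors are upper semicontinuous. We give a short, self-contained proof of both results. One application of the Prager--Synge two-energies principle compares the Darcy velocities for all $\alpha$ at once, and an anisotropic product inequality controls the convection term through horizontal derivatives of the velocity alone. The argument needs only $H_0^1$ initial data and improves the rate: for $K_0=\alpha h_0$ the error bound is $O(h_0^{1/2})$ in place of $O(h_0^{1/4})$.
\end{abstract}
\maketitle

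\section{Introduction}

A narrow band of poorly permeable rock can reorganize convection in the whole of a porous formation \cite{HNL}. Resolving the band is costly, so it is often replaced by a surface with a transmission condition. One then needs to know how large the resulting error is, and whether the reduced model captures the long-time dynamics.

For linear conduction, the study of thin resistive layers goes back to Sanchez-Palencia \cite{SP}; for Darcy flow, see Martin, Jaffr\'e, and Roberts \cite{MJR}. Cao, Niu, and Wang \cite{CNW} established well-posedness of the nonlinear Darcy--Boussinesq system in layered media. Sha and Wang treated vanishing thickness \cite{SWh} and vanishing permeability \cite{SWK} separately, and then the simultaneous limit \cite{SW}. The last paper is the closest to ours and contains the only earlier proof of this limit that we know.

To describe the limit, let the thickness and permeability of the layer satisfy
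\begin{equation}\label{alpha}
h_0(\varepsilon)\to0,\qquad K_0(\varepsilon)\to0,\qquad
\frac{K_0(\varepsilon)}{h_0(\varepsilon)}\to\alpha\in[0,\infty]
\qquad\text{as }\varepsilon\to0.
\end{equation}
The concentration, its diffusive flux, and the normal velocity $u_z^0$ are continuous across the limiting interface, where the pressure jump $\jump{p^0}$ obeys
\begin{equation}\label{law}
u_z^0=-\alpha\jump{p^0}\quad\text{if }\alpha<\infty,
\qquad\qquad \jump{p^0}=0\quad\text{if }\alpha=\infty.
\end{equation}
Theorems 5.1 and 5.2 of \cite{SW} give a convergence rate on finite time intervals and upper semicontinuity of the global attractors. Theorems \ref{thm:finite} and \ref{thm:attractor} below contain these two statements. The first also improves the rate and drops the hypothesis $\partial_x\psiin\in H_0^1$ on the initial datum.

The proof in \cite{SW} treats $\alpha=0$, $0<\alpha<\infty$, and $\alpha=\infty$ by three different pressure arguments. It also requires $L^4$ bounds for the velocity in the collapsing layer, second derivatives of the pressure error, and a higher-order energy estimate for the horizontally differentiated system. Two observations replace these steps.

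First, the map from concentration to velocity is uniformly bounded in $L^2$ and commutes with $\partial_x$. Together with an anisotropic Ladyzhenskaya inequality, of the kind used by Cao and Wu \cite{CW}, this controls the nonlinearity with no reference to the layer. Convergence then reduces to comparing two linear, stationary Darcy problems with the same source.

Second, the error in a Darcy velocity is bounded by the residual of Darcy's law for any incompressible trial velocity and any $H^1$ trial pressure. This is the two-energies principle of Prager and Synge \cite{PS}. Its use for thin structures goes back to Morgenstern's work on plates \cite{Mo}; see also \cite{BSS,RSS}. We obtain an explicit trial pair by altering the limit solution in a strip of width $2h_0$, and the same pair works for every $\alpha$.

The other ingredients are familiar. The background profile of \cite{DC} is used exactly as in \cite{SWh,SWK,SW}, the parabolic estimates follow the pattern of the two-dimensional Navier--Stokes theory \cite{Temam}, and the passage to attractors is the standard one of \cite{HLR}, also used in \cite{SW}. We prove all the estimates needed and quote only textbook results.

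Section 2 recalls the three-layer model. Section 3 puts it and its limit in a common form and proves well-posedness. Section 4 gives the uniform estimates, Section 5 the two convergence theorems, and Section 6 some closing remarks. Two elementary lemmas are proved in the Appendix.

\section{The sharp interface model}

We keep the setting of \cite{SW}. Let $\Omega=\T\times(-H,H)$, with coordinates $\Bx=(x,z)$, and for $\varepsilon\in(0,1]$ set
\begin{gather*}
\Omega_\pm=\Omega\cap\{\pm z>0\},\qquad \Gamma=\Omega\cap\{z=0\},\\
\Omega_{\pm,\varepsilon}=\Omega\cap\{\pm z>\tfrac{h_0}2\},\qquad
\Omega_{0,\varepsilon}=\Omega\cap\{|z|<\tfrac{h_0}2\}.
\end{gather*}
The permeability and diffusivity $(K^\varepsilon,D^\varepsilon)$ take the positive constant values $(K_\pm,D_\pm)$ in $\Omega_{\pm,\varepsilon}$ and $(K_0,D_0)$ in $\Omega_{0,\varepsilon}$. Only $h_0\in(0,H/2)$ and $K_0$ depend on $\varepsilon$. Let $K^*$ be a common upper bound for $K_\pm$ and $K_0(\varepsilon)$, and let $d=\min\{D_+,D_0,D_-\}$.

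The concentration has constant values $c_{\pm H}$ at $z=\pm H$. Put $c_\Delta=|c_H-c_{-H}|$, and fix a smooth profile $\phi_b(z)$ with these boundary values such that
\begin{equation}\label{delta}
\phi_b'=0\ \text{ for }|z|\le H-\delta,\qquad |\phi_b'|\le\frac{c_\Delta}{\delta},
\qquad 0<\delta\le\frac H2,\qquad 8c_\Delta K^*\delta\le d.
\end{equation}
The velocity $\Bu$, the pressure $p$, and the deviation $\psi$ of the concentration from $\phi_b$ solve
\begin{equation}\label{DB}
\left\{\begin{aligned}
&\Bu=-K^\varepsilon(\nabla p+\psi\Be_z),\qquad \nabla\cdot\Bu=0,\\
&\partial_t\psi+\Bu\cdot\nabla\psi+\phi_b'u_z-\nabla\cdot(D^\varepsilon\nabla\psi)=D^\varepsilon\phi_b'',\\
&\psi|_{z=\pm H}=u_z|_{z=\pm H}=0,\qquad \psi|_{t=0}=\psiin,
\end{aligned}\right.
\end{equation}
with $u_z$, $p$, $\psi$, and $D^\varepsilon\partial_z\psi$ continuous at $z=\pm h_0/2$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. The divergence-free fields with zero normal trace form the space
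\[
\BH=\{\Bv\in L^2(\Omega)^2:\ (\Bv,\nabla\varphi)=0\text{ for all }\varphi\in H^1(\Omega)\}.
\]
We also use
\[
\mathcal X=\{f\in H_0^1(\Omega):\partial_xf\in H_0^1(\Omega)\},\qquad
\|f\|_{\mathcal X}^2=\|f\|_{H^1}^2+\|\partial_xf\|_{H^1}^2.
\]
Positive constants $c,C$ depend only on $L,H,K_\pm,K^*,D_\pm,D_0$, and $\phi_b$. Constants $M(\cdots)$ may also depend, in a nondecreasing way, on the listed arguments. None of them depends on $\varepsilon$ or $\alpha$.

\section{Effective interface models and well-posedness}

\subsection{The limit problem and the Darcy operator}

Let $(K^0,D^0)=(K_\pm,D_\pm)$ in $\Omega_\pm$, and write $\jump q=q|_{z=0^+}-q|_{z=0^-}$. The limit problem, labeled by $\varepsilon=0$, is \eqref{DB} in $\Omega_\pm$ together with \eqref{law} and the continuity of $u_z$, $\psi$, and $D^0\partial_z\psi$ on $\Gamma$. Gradients of the limit pressure are always taken separately in $\Omega_+$ and $\Omega_-$.

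We first define the pressure generated by $f\in L^2(\Omega)$. If $\varepsilon>0$, or if $\varepsilon=0$ and $\alpha=\infty$, it is the mean-zero function $p\in H^1(\Omega)$ with
\begin{equation}\label{p1}
(K^\varepsilon(\nabla p+f\Be_z),\nabla\varphi)=0\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
If $\varepsilon=0$ and $\alpha<\infty$, it is the function $p\in H^1(\Omega\setminus\Gamma)$ with $\int_\Omega p=\int_\Gamma\jump p=0$ and
\begin{equation}\label{p2}
(K^0(\nabla p+f\Be_z),\nabla\varphi)+\alpha\int_\Gamma\jump p\jump\varphi\dd x=0
\qquad\text{for all }\varphi\in H^1(\Omega\setminus\Gamma).
\end{equation}
The Lax--Milgram theorem gives a unique solution in each case. For \eqref{p2}, the two normalizations define a closed complement of the functions that are constant on each of $\Omega_\pm$. On this complement $\|\nabla\cdot\|$ is an equivalent norm, by Poincar\'e's inequality in $\Omega_\pm$. For piecewise constant $\varphi$, \eqref{p2} follows from $\int_\Gamma\jump p=0$.

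For $\varepsilon\in[0,1]$, define the linear operators
\[
R^\varepsilon f=-K^\varepsilon(\nabla p+f\Be_z),\qquad
\L^\varepsilon f=-\nabla\cdot(D^\varepsilon\nabla f),
\]
and let $\mathcal W^\varepsilon=\{f\in H_0^1(\Omega):\L^\varepsilon f\in L^2(\Omega)\}$. Until Section 5, $\varepsilon\in[0,1]$ is fixed and the superscript is omitted from $R$, $\L$, and $\mathcal W$. Bounds of the form \eqref{R} below also appear in \cite{SWK,SW}.

\begin{lemma}\label{lem:R}
The operator $R$ maps $L^2(\Omega)$ into $\BH$, and
\begin{equation}\label{R}
\|Rf\|\le K^*\|f\|,\qquad \|\partial_xRf\|\le K^*\|\partial_xf\|
\end{equation}
whenever the right-hand sides are finite. For $f,g,\varphi\in H_0^1(\Omega)$,
\begin{gather}
\|gRf\|^2\le C\|f\|\|\nabla f\|\|g\|\|\nabla g\|,\label{prod1}\\
(gRf,\nabla\varphi)=-(\varphi Rf,\nabla g).\label{skew}
\end{gather}
For $f\in\mathcal W$,
\begin{equation}\label{prod2}
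\|Rf\cdot\nabla f\|^2\le C\|f\|\|\nabla f\|^2\|\L f\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Bu=Rf$. Test functions in $H^1(\Omega)$ have no jump, so $\Bu\in\BH$. The choice $\varphi=p$ in \eqref{p1} or \eqref{p2} gives $(\Bu,\nabla p)\ge0$. Hence
\[
\frac{\|\Bu\|^2}{K^*}\le\int_\Omega\frac{|\Bu|^2}{K^\varepsilon}\dd\Bx
=-(\Bu,\nabla p)-(f,u_z)\le\|f\|\|\Bu\|.
\]
By uniqueness of the pressure, $R$ commutes with translations in $x$, and difference quotients give the second bound in \eqref{R}.

Now apply \eqref{aniso} with $Rf$ as the factor that carries the $x$-derivative. With \eqref{R} and Poincar\'e's inequality, this gives \eqref{prod1}. Taking $(\partial_xf,D^\varepsilon\partial_zf)$ as the other factor and using Lemma \ref{lem:elliptic} gives \eqref{prod2}. Finally, for $g,\varphi\in C_c^\infty(\Omega)$, \eqref{skew} is the identity $(Rf,\nabla(g\varphi))=0$, and it extends by density thanks to \eqref{prod1}.
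\end{proof}

\subsection{Well-posedness and stability}

Since $\phi_b''$ vanishes in the layer, $D^\varepsilon\phi_b''=D^0\phi_b''$. Both problems therefore take the form
\begin{equation}\label{eq}
\partial_t\psi+\L\psi+\nabla\cdot\big((\psi+\phi_b)R\psi\big)=D^0\phi_b''.
\end{equation}

\begin{definition}
A weak solution on $[0,T]$ is a function $\psi$ in the energy class $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H_0^1(\Omega))$ that satisfies \eqref{eq} in distributions, with $\psi(0)=\psiin$. Its velocity is $\Bu=R\psi$, and its pressure is the one generated by $\psi$.
\end{definition}

By \eqref{prod1}, $\psi R\psi\in L^2(0,T;L^2)$, so $\partial_t\psi\in L^2(0,T;H^{-1})$. Thus $\psi\in C([0,T];L^2)$, and testing by $\psi$ is legitimate \cite[Chapter II, \S3]{Temam}. By \eqref{skew}, these are the weak solutions of \cite[Definitions 2.1 and 3.1]{SW}.

The next estimate will yield uniqueness, smoothing, and convergence.

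\begin{lemma}\label{lem:stability}
Let $\psi$ be a weak solution on $[0,T]$. Let $\chi$ belong to the energy class and solve \eqref{eq} with $\nabla\cdot\BF$ added to the right-hand side, where $\BF\in L^2(0,T;L^2)$. Then, for $0\le s\le t\le T$,
\begin{equation}\label{stability}
\begin{aligned}
\|\chi(t)-\psi(t)\|^2\le{}&\Big(\|\chi(s)-\psi(s)\|^2+C\int_s^t\|\BF\|^2\dd\tau\Big)\\
&\times\exp\Big(C\int_s^t\big(1+\|\chi\|^2\|\nabla\chi\|^2\big)\dd\tau\Big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=\chi-\psi$. The two convective fluxes differ by $(\chi+\phi_b)R\theta+\theta R\psi$, and $(\theta R\psi,\nabla\theta)=0$ by \eqref{skew}. Testing the difference of the equations by $\theta$ and using \eqref{R} and \eqref{prod1}, we get
\begin{align*}
\frac12\frac{\dd}{\dd t}\|\theta\|^2+d\|\nabla\theta\|^2
&\le\big(\|\chi R\theta\|+\|\phi_bR\theta\|+\|\BF\|\big)\|\nabla\theta\|\\
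&\le C\big(\|\chi\|\|\nabla\chi\|\|\theta\|\big)^{\frac12}\|\nabla\theta\|^{\frac32}
+\big(C\|\theta\|+\|\BF\|\big)\|\nabla\theta\|\\
&\le d\|\nabla\theta\|^2+C\big(1+\|\chi\|^2\|\nabla\chi\|^2\big)\|\theta\|^2+C\|\BF\|^2.
\end{align*}
Gr\"onwall's inequality gives \eqref{stability}.
\end{proof}

\begin{proposition}\label{prop:wp}
Every $\psiin\in L^2(\Omega)$ generates a unique global weak solution, and $\psiin\mapsto\psi(t)$ is continuous in $L^2(\Omega)$. For $t\ge0$,
\begin{equation}\label{energy}
\|\psi(t)\|^2\le e^{-ct}\|\psiin\|^2+C,\qquad
d\int_0^t\|\nabla\psi\|^2\dd s\le\|\psiin\|^2+Ct.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Bu=R\psi$. We have $\partial_zu_z=-\partial_xu_x$, and both $u_z$ and $\psi$ vanish at $z=\pm H$. Poincar\'e's inequality in the two strips $H-\delta<|z|<H$, with \eqref{R} and \eqref{delta}, gives
\[
|(\phi_b'u_z,\psi)|\le c_\Delta\delta\|\partial_zu_z\|\|\partial_z\psi\|
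\le c_\Delta\delta K^*\|\nabla\psi\|^2\le\frac d8\|\nabla\psi\|^2.
\]
Testing \eqref{eq} by $\psi$ thus yields $\frac{\dd}{\dd t}\|\psi\|^2+d\|\nabla\psi\|^2\le C$, and \eqref{energy} follows.

For existence, let $P_n$ be the $L^2$ projection onto the first $n$ Dirichlet eigenfunctions of $\L$. It is also orthogonal for the inner product $(D^\varepsilon\nabla\cdot,\nabla\cdot)$. The associated Galerkin solutions $\psi_n$, with $\psi_n(0)=P_n\psiin$, satisfy \eqref{energy} by the same computation and so are global. By \eqref{prod1}, $\psi_nR\psi_n$ is bounded in $L^2(0,T;L^2)$, and hence $\partial_t\psi_n$ is bounded in $L^2(0,T;H^{-1})$. The Aubin--Lions lemma gives a subsequence converging strongly in $L^2(0,T;L^2)$ to some $\psi$ in the energy class. By \eqref{R}, $\psi_nR\psi_n\to\psi R\psi$ in $L^1$, hence weakly in $L^2$, on $\Omega\times(0,T)$. The other terms are linear, so $\psi$ is a weak solution. Uniqueness and continuous dependence follow from \eqref{stability} with $\BF=0$.
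\end{proof}

\section{Uniform estimates in thickness and permeability}

Throughout this section $\varepsilon\in[0,1]$, and $\psi$ is the solution from Proposition \ref{prop:wp}.

\begin{proposition}\label{prop:H1}
Let $m=0$ and $\psiin\in H_0^1(\Omega)$, or let $m=1$ and $\psiin\in L^2(\Omega)$. Then, for every $T>0$,
\begin{equation}\label{H1}
\sup_{0<t\le T}t^m\|\nabla\psi(t)\|^2
+\int_0^Tt^m\big(\|\partial_t\psi\|^2+\|\L\psi\|^2\big)\dd t
\le M(T,\|\psiin\|_{H^{1-m}}).
\end{equation}
\end{proposition}

\begin{proof}
Write \eqref{eq} as $\partial_t\psi+\L\psi=B(\psi)$, where $B(f)=D^0\phi_b''-Rf\cdot\nabla(f+\phi_b)$. Note that $\|f\|\le1+\|f\|^3\le1+C\|f\|\|\nabla f\|^2$ on $H_0^1(\Omega)$. Hence \eqref{R}, \eqref{prod2}, and Young's inequality give
\begin{equation}\label{B}
\|B(f)\|\le\tfrac12\|\L f\|+C\big(1+\|f\|\|\nabla f\|^2\big),\qquad f\in\mathcal W.
\end{equation}
Put $y=\|\sqrt{D^\varepsilon}\nabla\psi_n\|^2$, so that $y'=2(\partial_t\psi_n,\L\psi_n)$. Taking the squared norm of the Galerkin equation $\partial_t\psi_n+\L\psi_n=P_nB(\psi_n)$ and multiplying by $t^m$, we find
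\[
(t^my)'+t^m\big(\|\partial_t\psi_n\|^2+\tfrac12\|\L\psi_n\|^2\big)
\le my+Ct^m+C\big(\|\psi_n\|^2y\big)\,t^my.
\]
By \eqref{energy}, the integrals of $y$ and $\|\psi_n\|^2y$ over $(0,T)$ are at most $M(T,\|\psiin\|)$. The initial value of $t^my$ is at most $C\|\nabla\psiin\|^2$ if $m=0$, and is zero if $m=1$. Gr\"onwall's inequality gives \eqref{H1} for $\psi_n$, and weak lower semicontinuity gives it for $\psi$. The gradient bound holds at every $t>0$ because $\psi$ is continuous in $L^2(\Omega)$.
\end{proof}

The next proposition is needed only to bound the attractors in $\mathcal X$.

\begin{proposition}\label{prop:smoothing}
For every $\psiin\in L^2(\Omega)$, we have $\|\psi(2)\|_{\mathcal X}\le M(\|\psiin\|)$.
\end{proposition}

\begin{proof}
In this proof $M=M(\|\psiin\|)$. For $0<\tau<1$, the translate $\psi(\cdot+\tau)$ also solves \eqref{eq}. By \eqref{stability} and \eqref{energy},
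\[
\|\psi(t+\tau)-\psi(t)\|\le M\|\psi(s+\tau)-\psi(s)\|,\qquad 1\le s\le2\le t\le3.
\]
Integrating over $s\in(1,2)$ and using \eqref{H1} with $m=1$, we obtain
\[
\|\psi(t+\tau)-\psi(t)\|\le M\tau\int_1^3\|\partial_t\psi\|\dd s\le M\tau.
\]
Thus, for almost every $t\in(2,3)$, we have $\|\partial_t\psi(t)\|\le M$ and, by \eqref{H1}, $\psi(t)\in\mathcal W$ and $\|\nabla\psi(t)\|\le M$. At these times the equation and \eqref{B} give $\|\L\psi(t)\|\le M$, so $\|\psi(t)\|_{\mathcal X}\le M$ by Lemma \ref{lem:elliptic}. Closed balls of $\mathcal X$ are closed in $L^2(\Omega)$, so we may let $t\downarrow2$.
\end{proof}

\section{Convergence}

\subsection{Finite-time convergence}

For $\varepsilon\in(0,1]$, put $a=K_0/h_0$ and
\[
\eta^2=h_0+\min\{1,\kappa\},\qquad
\kappa=\begin{cases}(a-\alpha)^2/a,&\alpha<\infty,\\ 1/a,&\alpha=\infty.\end{cases}
\]
The rate in \cite[Theorem 5.1]{SW} is $\mathcal E_\alpha^{1/2}$, where
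\[
\mathcal E_\alpha=h_0^{\frac12}+K_0^{\frac12}+
\begin{cases}|a-\alpha|,&\alpha<\infty,\\ a^{-\frac12},&\alpha=\infty.\end{cases}
\]

\begin{theorem}\label{thm:finite}
Let $(\Bu^\varepsilon,p^\varepsilon,\psi^\varepsilon)$, $\varepsilon\in[0,1]$, be the solutions with a common initial datum $\psiin\in H_0^1(\Omega)$. Then, for all $\varepsilon\in(0,1]$ and $0\le t\le T$,
\begin{equation}\label{main}
\|\Bu^\varepsilon-\Bu^0\|+\|\psi^\varepsilon-\psi^0\|
+\|\nabla p^\varepsilon-\nabla p^0\|_{L^2(\Omega_{\pm,\varepsilon})}
\le M(T,\|\psiin\|_{H^1})\,\eta.
\end{equation}
Moreover, $\eta\le C_\alpha\mathcal E_\alpha^{1/2}$, with $C_\alpha$ depending only on $\alpha$ and $H$.
\end{theorem}

\begin{proof}
Steps 1--3 prove the stationary estimate
\begin{equation}\label{darcy}
\|(R^\varepsilon-R^0)f\|\le C\eta\|\nabla f\|,\qquad f\in H_0^1(\Omega),
\end{equation}
and Step 4 deduces the theorem from it. Normalize $\|\nabla f\|=1$. Let $\Bu=R^\varepsilon f$ and $\Bv=R^0f$, with pressures $p$ and $q$, and put $j=\jump q$.

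\smallskip
{\bf Step 1. Traces of the limit flow.}
By \eqref{R}, $\|\Bv\|+\|\partial_x\Bv\|\le C$. Incompressibility and the curl of Darcy's law give
\[
\partial_zv_z=-\partial_xv_x,\qquad \partial_zv_x=\partial_xv_z+K_\pm\partial_xf
\qquad\text{in }\Omega_\pm,
\]
so $\|\Bv\|_{H^1(\Omega_\pm)}\le C$. The function $j$ has mean zero, and $j'=-\jump{v_x/K^0}$. Hence \eqref{slice}, applied in $\Omega_\pm$, yields
\begin{equation}\label{traces}
\sup_z\|\Bv(\cdot,z)\|_{L^2(\T)}+\|j\|_{H^1(\T)}\le C,
\end{equation}
where the supremum includes both traces at $z=0$. Since $\Bv\in\BH$, the two traces of $v_z$ agree; call their common value $\gamma$. If $\alpha<\infty$, integration by parts in \eqref{p2} gives $\gamma=-\alpha j$. If $\alpha=\infty$, then $j=0$. In either case, \eqref{traces} implies
\begin{equation}\label{defect}
a^{-1}\|\gamma+aj\|_{L^2(\T)}^2\le C\kappa.
\end{equation}

\smallskip
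{\bf Step 2. A trial velocity and a trial pressure.}
We modify the limit flow so that it crosses the layer vertically. Let $Z(z)$ be the odd function equal to $0$ on $[0,\frac{h_0}2]$, to $2z-h_0$ on $[\frac{h_0}2,h_0]$, and to $z$ on $[h_0,H]$. Define
\[
\Bw(x,z)=\begin{cases}
\big(Z'(z)\,v_x(x,Z(z)),\ v_z(x,Z(z))\big),&|z|>\frac{h_0}2,\\
\gamma(x)\Be_z,&|z|<\frac{h_0}2.
\end{cases}
\]
This field is $H^1$ and divergence free in each strip where $Z$ is affine. Its vertical component is continuous between the strips and vanishes at $z=\pm H$. Therefore $\Bw\in\BH$. Since $\Bw=\Bv$ for $|z|>h_0$ and $|Z'|\le2$, \eqref{traces} gives
\begin{equation}\label{w-v}
\|\Bw-\Bv\|^2\le Ch_0.
\end{equation}

Next we spread the pressure jump linearly over the layer, by setting
\[
\pi=q+\lambda(z)j(x),\qquad
\lambda(z)=\begin{cases}\frac{z}{h_0}-\frac12\operatorname{sgn}z,&|z|<\frac{h_0}2,\\ 0,&|z|\ge\frac{h_0}2.\end{cases}
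\]
The function $\lambda$ is continuous at $\pm h_0/2$ and $\jump\lambda=-1$. Thus $\jump\pi=0$ and $\pi\in H^1(\Omega)$.

\smallskip
{\bf Step 3. The two-energies estimate.}
Let $\Br=\Bw+K^\varepsilon(\nabla\pi+f\Be_z)$ be the residual of Darcy's law. Then $\Br=(\Bw-\Bu)+K^\varepsilon\nabla(\pi-p)$. The two summands are orthogonal for the weight $1/K^\varepsilon$, because $\Bw-\Bu\in\BH$ and $\pi-p\in H^1(\Omega)$. Consequently,
\begin{equation}\label{PS}
\frac{\|\Bw-\Bu\|^2}{K^*}\le\int_\Omega\frac{|\Bw-\Bu|^2}{K^\varepsilon}\dd\Bx
\le\int_\Omega\frac{|\Br|^2}{K^\varepsilon}\dd\Bx.
\end{equation}
From $\nabla q+f\Be_z=-\Bv/K_\pm$ in $\Omega_\pm$, we compute
\[
\Br=\begin{cases}
\Bw-\Bv&\text{in }\Omega_{\pm,\varepsilon},\\
(\gamma+aj)\Be_z+K_0\big(\lambda j'\Be_x-\Bv/K_\pm\big)&\text{in }\Omega_{0,\varepsilon}\cap\Omega_\pm.
\end{cases}
\]
By \eqref{traces}--\eqref{w-v} and $K_0\le K^*$,
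\[
\int_\Omega\frac{|\Br|^2}{K^\varepsilon}\dd\Bx
\le Ch_0+\frac{2h_0}{K_0}\|\gamma+aj\|_{L^2(\T)}^2+CK_0h_0\le C(h_0+\kappa).
\]
With \eqref{w-v} and \eqref{PS}, this gives $\|\Bu-\Bv\|^2\le C(h_0+\kappa)$. Since also $\|\Bu-\Bv\|\le C$ by \eqref{R}, we have proved \eqref{darcy}.

\smallskip
{\bf Step 4. Convergence of the solutions.}
Write $M=M(T,\|\psiin\|_{H^1})$. The limit solution $\psi^0$ solves the three-layer equation \eqref{eq} with the additional source $\nabla\cdot\BF$, where
\[
\BF=(\psi^0+\phi_b)(R^\varepsilon-R^0)\psi^0-(D^\varepsilon-D^0)\nabla\psi^0.
\]
The coefficient $D^\varepsilon-D^0$ vanishes outside $\Omega_{0,\varepsilon}$. Hence \eqref{darcy} and Lemma \ref{lem:elliptic} give
\[
\|\BF\|\le C\eta\big(1+\|\L^0\psi^0\|\big)\|\nabla\psi^0\|+Ch_0^{\frac12}\|\L^0\psi^0\|,
\]
and \eqref{H1} with $m=0$ yields $\int_0^T\|\BF\|^2\dd t\le M\eta^2$. Lemma \ref{lem:stability} with $\chi=\psi^0$ and $s=0$, together with \eqref{energy}, now gives $\|\psi^\varepsilon-\psi^0\|\le M\eta$ on $[0,T]$. The other two terms in \eqref{main} are bounded by means of \eqref{R}, \eqref{darcy}, \eqref{H1}, and the identities
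\begin{gather*}
\Bu^\varepsilon-\Bu^0=R^\varepsilon(\psi^\varepsilon-\psi^0)+(R^\varepsilon-R^0)\psi^0,\\
\nabla p^\varepsilon-\nabla p^0=-K_\pm^{-1}(\Bu^\varepsilon-\Bu^0)-(\psi^\varepsilon-\psi^0)\Be_z
\qquad\text{in }\Omega_{\pm,\varepsilon}.
\end{gather*}

It remains to compare $\eta^2$ with $\mathcal E_\alpha$. We have $h_0\le H^{1/2}h_0^{1/2}$. If $\alpha=0$, then $\kappa=|a-\alpha|$. If $\alpha=\infty$, then $\min\{1,\kappa\}\le a^{-1/2}$. If $0<\alpha<\infty$, then $\min\{1,\kappa\}\le\kappa^{1/2}\le(2/\alpha)^{1/2}|a-\alpha|$ for $a\ge\alpha/2$, while $1\le(2/\alpha)|a-\alpha|$ for $a<\alpha/2$. In every case $\eta^2\le C_\alpha^2\mathcal E_\alpha$.
\end{proof}

\subsection{Convergence of global attractors}

Let $S_\varepsilon(t)$ be the solution semigroup on $L^2(\Omega)$, and set $\operatorname{dist}(A,B)=\sup_{f\in A}\inf_{g\in B}\|f-g\|$. We use the following form of \cite[Chapter I, Theorem 1.1]{Temam}. If a semigroup of continuous maps on a Banach space has a relatively compact set that absorbs every bounded set, then it has a global attractor. This is a compact set $\mathcal A$ that attracts every bounded set and satisfies $S(t)\mathcal A=\mathcal A$ for all $t\ge0$.

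\begin{theorem}\label{thm:attractor}
Each semigroup $S_\varepsilon$, $\varepsilon\in[0,1]$, has a global attractor $\mathcal A_\varepsilon$ in $L^2(\Omega)$, and all these attractors lie in one bounded subset of $\mathcal X$. Under \eqref{alpha},
\[
\operatorname{dist}(\mathcal A_\varepsilon,\mathcal A_0)\to0\qquad\text{as }\varepsilon\to0^+.
\]
\end{theorem}

\begin{proof}
By \eqref{energy}, a fixed ball of $L^2(\Omega)$ is absorbing for every $S_\varepsilon$. By Proposition \ref{prop:smoothing}, $S_\varepsilon(2)$ maps it into a ball $\mathcal B_*$ of $\mathcal X$ whose radius $\rho$ is independent of $\varepsilon$. Thus $\mathcal B_*$ is absorbing, and it is relatively compact in $L^2(\Omega)$. Hence $\mathcal A_\varepsilon$ exists, and $\mathcal A_\varepsilon\subset\mathcal B_*$ by invariance.

Fix $T>0$. Every point of $\mathcal A_\varepsilon$ equals $S_\varepsilon(T)f$ for some $f\in\mathcal B_*$, so Theorem \ref{thm:finite} gives
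\[
\operatorname{dist}(\mathcal A_\varepsilon,\mathcal A_0)
\le M(T,\rho)\,\eta+\operatorname{dist}(S_0(T)\mathcal B_*,\mathcal A_0).
\]
Let $\varepsilon\to0$, so that $\eta\to0$ by \eqref{alpha}, and then let $T\to\infty$.
\end{proof}

\section{Concluding remarks}

The three regimes enter the error estimate only through \eqref{defect}, which measures how far the limit flow is from satisfying the interface law with the actual conductance $K_0/h_0$. The proof of \eqref{main} does not use \eqref{alpha}, and its constant is independent of $\alpha$. For a given layer one may therefore choose $\alpha=K_0/h_0$. Then $\kappa=0$, and the interface model is accurate to $O(h_0^{1/2})$ on bounded time intervals, uniformly for $0<K_0\le K^*$.

The argument depends on the flat geometry, through the commutation of $R^\varepsilon$ with $\partial_x$, and on the dimension, through \eqref{aniso}. Curved layers, three-dimensional flows, and a vanishing diffusivity $D_0$ are not covered.

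\appendix
\section{Some basic inequalities}

The first lemma is a standard anisotropic form of Ladyzhenskaya's inequality; compare \cite{CW}.

\begin{lemma}
Whenever the right-hand sides are finite,
\begin{gather}
\int_{\T}\sup_z|g|^2\dd x\le C\|g\|\big(\|g\|+\|\partial_zg\|\big),\label{slice}\\
\int_{-H}^H\sup_x|f|^2\dd z\le C\|f\|\big(\|f\|+\|\partial_xf\|\big),\label{slicex}\\
\|fg\|^2\le C\|f\|\big(\|f\|+\|\partial_xf\|\big)\|g\|\big(\|g\|+\|\partial_zg\|\big).\label{aniso}
\end{gather}
Inequality \eqref{slice} also holds with $\Omega_\pm$ in place of $\Omega$.
\end{lemma}

\begin{proof}
On an interval $I$, the fundamental theorem of calculus gives
\[
\sup_I|\varphi|^2\le|I|^{-1}\int_I|\varphi|^2+2\int_I|\varphi||\varphi'|.
\]
Integration in the other variable and the Cauchy--Schwarz inequality give \eqref{slice} and \eqref{slicex}. For \eqref{aniso}, integrate $|fg|^2\le\sup_x|f|^2\,\sup_z|g|^2$ over $\Omega$.
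\end{proof}

The second lemma is essentially the regularity estimate of \cite{CNW}. We include a proof to show that the constant does not depend on the layer.

\begin{lemma}\label{lem:elliptic}
Let $\varepsilon\in[0,1]$, $f\in\mathcal W^\varepsilon$, and $\BG=(\partial_xf,D^\varepsilon\partial_zf)$. Then $f\in\mathcal X$ and
\[
\|f\|_{\mathcal X}+\|\partial_z\BG\|+\|f\|_{L^\infty(\Omega)}
+\operatorname*{ess\,sup}_z\|\nabla f(\cdot,z)\|_{L^2(\T)}\le C\|\L^\varepsilon f\|.
\]
\end{lemma}

\begin{proof}
From $d\|\nabla f\|^2\le(\L^\varepsilon f,f)$ we get $\|f\|_{H^1}\le C\|\L^\varepsilon f\|$. Let $f_n$ be the $n$-th partial sum of the Fourier series of $f$ in $x$. Then $\partial_x^2f_n\in H_0^1(\Omega)$, and since $D^\varepsilon$ does not depend on $x$,
\[
d\|\nabla\partial_xf_n\|^2\le-(D^\varepsilon\nabla f,\nabla\partial_x^2f_n)
=-(\L^\varepsilon f,\partial_x^2f_n)\le\|\L^\varepsilon f\|\|\nabla\partial_xf_n\|.
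\]
Letting $n\to\infty$ shows that $f\in\mathcal X$, with the stated bound. The bound for $\partial_z\BG$ follows from $\partial_z(D^\varepsilon\partial_zf)=-\L^\varepsilon f-D^\varepsilon\partial_x^2f$. Next, $|f|^2\le2H\int_{-H}^H\sup_x|\partial_zf|^2\dd z$, which is at most $C\|f\|_{\mathcal X}^2$ by \eqref{slicex}. The last term is controlled by \eqref{slice} applied to $\BG$.
\end{proof}

\end{document}
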